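\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cFE}{c_{\mathsf{FE}}}
\newcommand{\cP}{c_{\mathsf{P}}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Piv}{Piv}

\title{A short proof of the reverse Poincar\'e inequality\\
under the strong FKG condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Ioffe and Velenik proved a reverse Poincar\'e inequality for
percolation models with finite energy and strong positive association. We
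derive it in a few lines, with the optimal constant, from a discrete
integration by parts and the positivity of a square. As a by-product, the same
integration by parts improves their quantitative Burton--Keane estimate on
$\bbZ^d$ from $(\log n)^{-d/2}$ to $n^{-1/2}$.
\end{abstract}

\section{Introduction and main result}

The purpose of this note is to give a direct proof of the main result of
Duminil-Copin, Ioffe and Velenik \cite[Theorem~1.1]{DIV}. A \emph{percolation
model} on a finite set $\Lambda$ is a random configuration
$\omega\in\{0,1\}^\Lambda$, whose law we call $\bbP$. For $i\in\Lambda$, write
$\omega^i=(\omega_j)_{j\ne i}$ and
\[
\pi_i(\omega)=\bbP(\omega_i=1\mid\omega^i).
\]
Monotonicity of functions and events refers to the coordinatewise order. The
two hypotheses of \cite{DIV} read as follows.
\begin{itemize}
\item[$(\mathsf{FE})$] \emph{Finite energy}: for some $\cFE>0$, all the
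functions $\pi_i$ take their values in $(\cFE,1-\cFE)$.
\item[$(\mathsf{FKG})$] \emph{Strong positive association}: all the functions
$\pi_i$ are nondecreasing.
\end{itemize}
Let $\omega^i\times b$ be the configuration that equals $b$ at $i$ and agrees
with $\omega$ elsewhere. For a function $f$ and a nondecreasing event $A$, put
\[
\nabla_if(\omega)=f(\omega^i\times1)-f(\omega^i\times0),
\qquad
\Piv_i(A)=\{\nabla_i\1_A=1\}.
\]

\begin{theorem}\label{thm:main}
Assume $(\mathsf{FE})$ and $(\mathsf{FKG})$, and set $\cP=\cFE(1-\cFE)$. Every
nondecreasing function $f:\{0,1\}^\Lambda\to\bbR$ satisfies
\begin{equation}\label{eq:main}
\Var(f)\ge\cP\sum_{i\in\Lambda}\bigl(\bbE[\nabla_if]\bigr)^2 .
\end{equation}
Hence every nondecreasing event $A$ satisfies
\begin{equation}\label{eq:event}
\bbP(A)\bigl(1-\bbP(A)\bigr)\ge\cP\sum_{i\in\Lambda}\bbP\bigl(\Piv_i(A)\bigr)^2 .
\end{equation}
\end{theorem}

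In \cite{DIV}, this is proved with the smaller constant $\cFE^3/(2-\cFE)^2$.
The constant above is optimal: take i.i.d.\ Bernoulli variables of parameter
$p$, take $f=\omega_i$, and let $p\downarrow\cFE$.

For independent variables, \eqref{eq:main} is an instance of Bessel's
inequality, and Chatterjee and Sen \cite{CS} used it to quantify the
Burton--Keane argument \cite{BK}. In a related direction, Campanino \cite{Cam}
studied lower bounds on covariances in terms of pivotal probabilities under the
FKG condition. The only earlier proof of \eqref{eq:main} for dependent models
that we know of is the original one. It builds an auxiliary Bernoulli field
$\sigma$ on a larger probability space and proves that the centered $\sigma_i$
are negatively dependent and linearly independent. It then projects $f$ on
their span, controls the coefficients by a lemma on obtuse cones proved by
induction, and bounds the norm of the projection by a conditional variance.

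Our proof replaces these steps by two one-line properties of the functions
\begin{equation}\label{eq:score}
s_i=\frac{\omega_i}{\pi_i}-\frac{1-\omega_i}{1-\pi_i},
\end{equation}
which we call \emph{scores}: integrating against $s_i$ amounts to applying
$\nabla_i$, and $s_i$ is nonincreasing in every coordinate other than $i$. It
then suffices to test $f$ against one explicit combination of scores. We need
no auxiliary randomness and no projection, and we use neither the FKG
inequality nor any stochastic comparison.

Two ideas are borrowed. The weight $\omega_i/\pi_i$ is, up to a constant, the
conditional mean of $\sigma_i$ in \cite{DIV}, and the insight that it turns
$(\mathsf{FKG})$ into negative correlation comes from that paper. Bounding a
variance from below by testing against a score is the Cram\'er--Rao method; see
\cite{Cac,ERS} for versions based on integration by parts.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which can be read
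right away. Sections~\ref{sec:app} and~\ref{sec:appproof} concern a further use
of the scores and are not needed for it.

\section{Application}\label{sec:app}

\subsection{Bond percolation models}

Let the coordinates now be the edges of $\bbZ^d$, $d\ge2$. An edge $e$ is
\emph{open} when $\omega_e=1$, and \emph{clusters} are the vertex sets of the
connected components formed by the open edges. In infinite volume, we take
$(\mathsf{FE})$ and $(\mathsf{FKG})$ to mean that each
$\pi_e=\bbP(\omega_e=1\mid\omega^e)$ has a nondecreasing version with values in
$[\cFE,1-\cFE]$. This is the case when all finite marginals satisfy the two
conditions: by martingale convergence, one may take the upper limit of the
conditional probabilities in growing boxes. The free and wired random-cluster
measures with $q\ge1$ and $0<p<1$ are examples; see \cite{Gri}. We also assume:
\begin{itemize}
\item[$(\mathsf{TI})$] $\bbP$ is invariant under the translations of $\bbZ^d$.
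\end{itemize}

\subsection{A quantitative Burton--Keane estimate}

Put $\Lambda_n=\{-n,\dots,n\}^d$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. Let $e=\{x,y\}$, where
$y-x$ is a standard basis vector. Define $A_2^e(n)$ as the event that, in the
restriction of $\omega^e\times0$ to $x+\Lambda_n$, the clusters of $x$ and $y$
are distinct and both meet $x+\partial\Lambda_n$. It contains the event that
$x$ and $y$ lie in two distinct clusters of $\omega$ that meet
$x+\partial\Lambda_n$.

\begin{theorem}\label{thm:arm}
Assume $(\mathsf{FE})$, $(\mathsf{FKG})$ and $(\mathsf{TI})$. There is a
constant $K_d$, depending only on $d$, such that for all edges $e$ and all
$n\ge1$,
\[
\bbP\bigl[A_2^e(n)\bigr]\le\frac{K_d}{\sqrt{\cP\,n}} .
\]
\end{theorem}

Under these hypotheses, \cite[Theorem~2.1]{DIV} gives a bound of order
$(\log n)^{-d/2}$. For Bernoulli percolation, Cerf \cite{Cerf} and Hutchcroft
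\cite{H1} obtained polynomial bounds from the uniqueness proof of
\cite{AKN,GGR}. Hutchcroft \cite{H2} extended the method to models that are
independent given a random environment, among them random-cluster models. Along
these lines, Pei \cite{Pei} proved a bound of order $\sqrt{(\log n)/n}$ for the
FK--Ising model. We follow the same scheme, and we avoid the logarithm by
summing over cluster sizes as in \cite{H1}. The additional observation is that
the scores make independence unnecessary.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two properties of the scores}

\begin{lemma}\label{lem:score}
Under $(\mathsf{FE})$ and $(\mathsf{FKG})$, the functions \eqref{eq:score}
satisfy:
\begin{itemize}
\item[$\mathsf{P1}$] $\bbE[s_ih]=\bbE[\nabla_ih]$ for every function $h$.
\item[$\mathsf{P2}$] $\nabla_js_i\le0$ for $j\ne i$, and $\nabla_is_i\le1/\cP$.
\end{itemize}
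\end{lemma}

\begin{proof}
\emph{Property $\mathsf{P1}$.} Since $\pi_i$ depends only on $\omega^i$,
\[
\bbE[s_ih\mid\omega^i]
=\pi_i\,\frac{h(\omega^i\times1)}{\pi_i}
-(1-\pi_i)\,\frac{h(\omega^i\times0)}{1-\pi_i}
=\nabla_ih .
\]

\emph{Property $\mathsf{P2}$.} According to the value of $\omega_i$, the score
$s_i$ equals $1/\pi_i$ or $-1/(1-\pi_i)$. Both are decreasing functions of
$\pi_i$, and $\pi_i$ is nondecreasing in $\omega_j$ by $(\mathsf{FKG})$. Thus
$\nabla_js_i\le0$ for $j\neq i$. Finally, by $(\mathsf{FE})$,
\[
\nabla_is_i=\frac1{\pi_i}+\frac1{1-\pi_i}=\frac1{\pi_i(1-\pi_i)}\le\frac1{\cP}.
\qedhere
\]
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting a constant, we may assume that $\bbE[f]=0$. Set
$a_i=\bbE[\nabla_if]\ge0$ and $g=\sum_ia_is_i$. By Lemma~\ref{lem:score},
\[
\bbE[fg]=\sum_ia_i^2,
\qquad
\bbE[g^2]=\sum_{i,j}a_ia_j\,\bbE[\nabla_js_i]\le\frac1{\cP}\sum_ia_i^2 .
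\]
Since $(f-\cP g)^2\ge0$, it follows that
\[
\Var(f)=\bbE[f^2]\ge2\cP\,\bbE[fg]-\cP^2\,\bbE[g^2]\ge\cP\sum_ia_i^2 .
\]
This is \eqref{eq:main}, and the choice $f=\1_A$ gives \eqref{eq:event}.
\end{proof}

\begin{remark}
The monotonicity of $f$ served only to ensure that $a_i\ge0$. For arbitrary
$f$, the same computation holds with $a_i=\max(\bbE[\nabla_if],0)$. Averaging
the resulting bounds for $f$ and $-f$ proves \eqref{eq:main} for \emph{every}
function $f$, with $\cP/2$ in place of $\cP$.
\end{remark}

\section{Proof of Theorem \ref{thm:arm}}\label{sec:appproof}

Lemma~\ref{lem:score} and its proof are valid on $\bbZ^d$ for bounded
measurable $h$. Fix $k\ge1$, and let $\calE$ be the set of edges with both
endpoints in $\Lambda_k$. In this section, clusters are those of the
restriction of $\omega$ to the graph $(\Lambda_k,\calE)$, and $C_x$ is the
cluster of $x$. For a cluster $C$, let $\calE(C)$ be the set of edges of
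$\calE$ with at least one endpoint in $C$, and put
\[
S(C)=\sum_{e\in\calE(C)}s_e .
\]

\subsection{The total score of a cluster}

\begin{lemma}\label{lem:cluster}
For all $x\in\Lambda_k$ and all real $m\ge1$,
\[
\bbE\bigl[S(C_x)^2\,\1_{|C_x|\le m}\bigr]\le 2dm/\cP .
\]
\end{lemma}

\begin{proof}
Order $\calE$ and reveal edges one at a time. At each step, choose the first
unrevealed edge having an endpoint that equals $x$ or is joined to $x$ by
revealed open edges. Stop when there is no such edge, or when
$\lfloor2dm\rfloor$ edges have been revealed. Let $R$ be the set of revealed
edges. If $|C_x|\le m$, then $|\calE(C_x)|\le\lfloor2dm\rfloor$, and so
$R=\calE(C_x)$.

For $e'\ne e$, let $Q_{e',e}$ be the event that both edges are revealed, with
$e'$ before $e$. An edge is chosen before its state is read, so neither
$\{e\in R\}$ nor $Q_{e',e}$ depends on $\omega_e$. Expand the square below,
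apply $\mathsf{P1}$ at the edge $e$ in each term, and then use $\mathsf{P2}$:
\[
\bbE\Bigl[\Bigl(\sum_{e\in R}s_e\Bigr)^2\Bigr]
=\sum_e\bbE\bigl[\1_{e\in R}\,\nabla_es_e\bigr]
+2\sum_e\sum_{e'\ne e}\bbE\bigl[\1_{Q_{e',e}}\nabla_es_{e'}\bigr]
\le\frac{\bbE|R|}{\cP}\le\frac{2dm}{\cP}.
\qedhere
\]
\end{proof}

\subsection{Summing over the boundary clusters}

\begin{proof}[Proof of Theorem~\ref{thm:arm}]
We take $K_d=3(d+1)\sqrt{6d}$, so that the case $n=1$ is trivial. Let $n\ge2$
and $k=\lfloor n/2\rfloor\ge n/3$.

A \emph{boundary cluster} is a cluster that meets $\partial\Lambda_k$. For
$e=\{x,y\}\in\calE$, let $N_e\in\{0,1,2\}$ be the number of boundary clusters
containing $x$ or $y$. Opening $e$ lowers $N_e$ by one if it merges two
boundary clusters, and leaves $N_e$ unchanged otherwise. The first case occurs
on $A_2^e(n)$, because $x+\Lambda_n$ contains $\Lambda_k$ and
$x+\partial\Lambda_n$ does not meet $\Lambda_{k-1}$. Hence
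$\1_{A_2^e(n)}\le-\nabla_eN_e$, and $\mathsf{P1}$ gives
\begin{equation}\label{eq:akn}
\sum_{e\in\calE}\bbP\bigl[A_2^e(n)\bigr]
\le-\bbE\Bigl[\sum_{e\in\calE}s_eN_e\Bigr]
=-\bbE\Bigl[\sum_CS(C)\Bigr],
\end{equation}
where $C$ ranges over the boundary clusters.

Give each $x\in\Lambda_k$ the weight $w(x)=1+k\1_{x\in\partial\Lambda_k}$. A
boundary cluster $C$ has total weight at least $\max(|C|,k)$, so that
\begin{equation}\label{eq:weights}
\sum_C|S(C)|\le\sum_{x\in\Lambda_k}w(x)\,\frac{|S(C_x)|}{\max(|C_x|,k)} .
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cluster},
\begin{equation}\label{eq:sizes}
\bbE\Bigl[\frac{|S(C_x)|}{\max(|C_x|,k)}\Bigr]
=\int_k^\infty\bbE\bigl[|S(C_x)|\,\1_{|C_x|\le m}\bigr]\frac{\mathrm{d}m}{m^2}
\le\int_k^\infty\sqrt{\frac{2dm}{\cP}}\,\frac{\mathrm{d}m}{m^2}
=2\sqrt{\frac{2d}{\cP k}} .
\end{equation}
Since $|\partial\Lambda_k|\le2d(2k+1)^{d-1}$, the weights sum to at most
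$(d+1)|\Lambda_k|$. Moreover, every edge of $\bbZ^d$ has
$2k(2k+1)^{d-1}\ge\frac23|\Lambda_k|$ translates in $\calE$. Combining
\eqref{eq:akn}--\eqref{eq:sizes} with $(\mathsf{TI})$, we obtain
\[
\bbP\bigl[A_2^e(n)\bigr]\le3(d+1)\sqrt{\frac{2d}{\cP k}}
\le\frac{K_d}{\sqrt{\cP\,n}} .
\qedhere
\]
\end{proof}

\end{document}
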